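# Sharp noise growth for large deviations uniform over all initial data in stochastic reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salins proved that small-noise reaction–diffusion systems satisfy a large deviations principle uniformly over all initial data if the noise coefficient is globally Lipschitz and is either bounded or dominated by a polynomial dissipation. We find the exact growth threshold. For space-time white noise and drift $-|v|^{m-1}v$ it is $|v|^{(m-1)/4}/\sqrt{\log|v|}$, which is superlinear when $m>5$. We prove sufficiency for systems, and necessity for scalar equations with white or Riesz noise. We also remove the polynomial dissipativity hypothesis: for an arbitrary monotone drift, the noise coefficient may grow like the optimal power of the local damping rate, up to a logarithmic factor.

## 1. Setting and results

### 1.1 Setting

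Fix $T>0$ and a bounded smooth domain $\mathcal O\subset\mathbb R^d$. Let $E=C_0(\mathcal O;\mathbb R^r)$, $E_T=C([0,T];E)$ and $H=L^2(\mathcal O)$. We write $|v|=\max_i|v_i|$ on $\mathbb R^r$, $\|\cdot\|$ for the spatial supremum norm, and $\|z\|_t=\sup_{s\le t}\|z(s)\|$. Consider, with Dirichlet boundary conditions,
$$
dX_i=\big[\mathcal A_iX_i+f_i(t,\xi,X)\big]dt+\sqrt\varepsilon\sum_{n=1}^r\sigma_{in}(t,\xi,X)\,Q_n\,dW_n,\qquad X(0)=x\in E. \tag{1}
$$
We assume the following throughout.

**(H1)** $\mathcal A_i=\sum a^i_{jk}\partial_j\partial_k+b^i\cdot\nabla$, where $a^i\in C^1(\bar{\mathcal O})$ is symmetric and uniformly elliptic and $b^i\in C(\bar{\mathcal O})$. Its Dirichlet semigroup is $S_i(t)$, with kernel $p^i_t$.

**(H2)** $f_i(t,\xi,v)=g_i(t,\xi,v_i)+h_i(t,\xi,v)$. The functions $g_i,h_i,\sigma_{in}$ are Borel and bounded on bounded sets. In the last variable, $g_i$ is continuous and nonincreasing, $h_i$ is $L$-Lipschitz, and $\sigma_{in}$ is locally Lipschitz uniformly in $(t,\xi)$.

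**(H3)** The $W_n$ are independent cylindrical Wiener processes on $H$, and the $Q_n$ are bounded and self-adjoint. There is $\eta\in(0,1)$ such that, for all bounded Borel $\phi$, all $\xi\in\mathcal O$ and $0<t\le T+1$,
$$
\big|Q_n[p^i_t(\xi,\cdot)\phi]\big|_H^2\le Ct^{-\eta}\,S_i(t)[\phi^2](\xi).
$$

Set
$$\theta=\frac{1-\eta}2 .$$
In §2.1 we check (H3) for every noise allowed in [1], and for two *model noises*:

- space-time white noise in $d=1$, with $\eta=\frac12$ and $\theta=\frac14$;
- Riesz noise, with spatial covariance $|\xi-\zeta|^{-2\eta}$, where $0<2\eta<\min(2,d)$.

Let $X^{\varepsilon,u}_x$ be the mild solution of (1) with the additional drift $\sum_n\sigma_{in}(t,\xi,X)Q_nu_n$, and put $X^\varepsilon_x=X_x^{\varepsilon,0}$. A path that explodes by time $T$ is regarded as infinitely far from every path. Let $\mathscr A_N$ be the set of predictable $H^r$-valued controls with $\int_0^T|u|_H^2\,dt\le N$ almost surely. Define
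$$
I_x(\varphi)=\inf\Big\{\tfrac12\int_0^T|u|_H^2\,dt:\ X^{0,u}_x=\varphi\Big\},\qquad \Phi_x(s)=\{I_x\le s\}.
$$
We say that **the ULDP holds** if, for all $\delta,s_0>0$,
$$
\liminf_{\varepsilon\to0}\inf_{x\in E}\inf_{\varphi\in\Phi_x(s_0)}\big(\varepsilon\log\mathbb P(\|X^\varepsilon_x-\varphi\|_T<\delta)+I_x(\varphi)\big)\ge0,
$$
$$
\limsup_{\varepsilon\to0}\sup_{x\in E}\sup_{s\in[0,s_0]}\big(\varepsilon\log\mathbb P(\operatorname{dist}(X^\varepsilon_x,\Phi_x(s))\ge\delta)+s\big)\le0 .
$$

### 1.2 Previous results

Cerrai and Röckner [3] proved uniformity over bounded subsets of $E$. Salins [1, Theorems 4.2 and 4.3] proved the ULDP over all of $E$ for globally Lipschitz $\sigma$ in two cases. In the first, $\sigma$ is bounded. In the second, there are $m>1$ and $\mu,c_0>0$ with
$$
g_i(t,\xi,a)\operatorname{sgn}(a)\le-\mu|a|^m\qquad(|a|>c_0), \tag{2}
$$
and $|\sigma_{in}|\le C(1+|v|)^\nu$ with
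$$
\nu\le1,\qquad \nu<\frac{m-1}2\Big(1-\frac{\beta(\rho-2)}\rho\Big). \tag{3}
$$
Here $\beta,\rho$ are the noise parameters recalled in §2.1.

To my knowledge these remain the best results on uniformity over all initial data in the supremum norm, and no converse was known. Later work treats neighbouring problems.

- Wang [4] allows superlinear noise for fractional equations, with uniformity over bounded sets.
- Salins and Theewis [5] treat the heat equation on the circle with Lipschitz coefficients, with uniformity over $L^q$-bounded sets.
- Wang and Yang [6] obtain uniformity over all of $L^2(\mathbb R^d)$ for fractional equations. They work in energy norms, with globally Lipschitz Hilbert–Schmidt noise and dissipation of order $m>3$.
- Bai, Feng and Zhao [7] remove a growth restriction from large deviations of invariant measures, using uniformity over bounded sets only.

Non-explosion for superlinear noise under (2) is studied in [8].

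### 1.3 New results

Define the local Lipschitz constant and the *local damping rate* by
$$
[\sigma_{in}](t,\xi,v)=\sup_{0<|v'-v|\le1}\frac{|\sigma_{in}(t,\xi,v')-\sigma_{in}(t,\xi,v)|}{|v'-v|},
$$
$$
\gamma_i(t,\xi,a)=\inf_{0<|b|\le1}\frac{|g_i(t,\xi,a+b)-g_i(t,\xi,a)|}{|b|}.
$$
Both are Borel and bounded on bounded sets. Put
$$\Psi(\gamma)=\frac{(e+\gamma)^\theta}{\log^3(e+\gamma)}.$$

**Theorem 1 (sufficiency).** Assume (H1)–(H3) and one of the following conditions, for all $i,n,t,\xi,v$.

**(A)** Condition (2) holds, and
$$
|\sigma_{in}(t,\xi,v)|\le C\frac{(e+|v|)^{(m-1)\theta}}{\sqrt{\log(e+|v|)}},\qquad [\sigma_{in}](t,\xi,v)\le C(e+|v|)^{(m-1)\theta}.
$$

**(B)** With no further assumption on $g$,
$$|\sigma_{in}(t,\xi,v)|+[\sigma_{in}](t,\xi,v)\le C\,\Psi(\gamma_i(t,\xi,v_i)).$$

Then there is $\varepsilon_0>0$ such that (1) has a unique solution on $[0,T]$ for all $\varepsilon\le\varepsilon_0$ and $x\in E$. For $N\ge0$ and $\delta\in(0,1]$,
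$$
\sup_{x\in E}\sup_{u\in\mathscr A_N}\mathbb P\big(\|X^{\varepsilon,u}_x-X^{0,u}_x\|_T\ge\delta\big)\le \frac{C_N\sqrt\varepsilon}{\delta}. \tag{4}
$$
The sets $\Phi_x(s)$ are compact, and the ULDP holds.

Case (A) contains [1, Theorem 4.3]. It removes both global Lipschitz continuity and the restriction $\nu\le1$, and it reaches the exact threshold. Case (B) contains [1, Theorem 4.2]. It allows unbounded noise without any bound on the solution that is independent of $x$.

**Theorem 2 (necessity).** Let $r=1$ and $\mathcal A=\Delta$, and take a model noise. Let $f$ and $\sigma$ depend only on $v$ and be locally Lipschitz. Put $\Lambda(R)=e+\operatorname{Lip}(f;[-R,R])$. Suppose that, for some $K>1$,
$$
\limsup_{R\to\infty}\ \frac{\sqrt{\log\Lambda(KR)}}{\Lambda(KR)^\theta}\ \inf_{R\le v\le KR}|\sigma(v)|=\infty. \tag{5}
$$
Then for every $\varepsilon,\delta>0$,
$$
\inf_{x\in E}\mathbb P\big(\|X^\varepsilon_x-X^0_x\|_T<\delta\big)=0.
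$$
Since $I_x(X^0_x)=0$, the ULDP fails.

Replacing $X$ by $-X$ gives the same statement at $-\infty$. Call $|\sigma|$ *eventually monotone* if it is monotone near $+\infty$ and near $-\infty$.

**Corollary 3 (exact criteria).** Let $r=1$ and $\mathcal A=\Delta$, take a model noise, and let $f$ and $\sigma$ depend only on $v$.

1. Let $f(v)=-|v|^{m-1}v+h(v)$, with $m>1$ and $h$ Lipschitz. Suppose that $|\sigma|$ is eventually monotone and $[\sigma](v)=O(|v|^{(m-1)\theta})$; the latter holds for every globally Lipschitz $\sigma$. Then the ULDP holds **if and only if**
$$|\sigma(v)|=O\big(|v|^{(m-1)\theta}/\sqrt{\log|v|}\big)\qquad(|v|\to\infty).$$
2. For the same $f$ and $\sigma(v)=(1+|v|)^\nu$, $\nu\in\mathbb R$, the ULDP holds if and only if $\nu<(m-1)\theta$.
3. For $f(v)=-v\log^a(e+|v|)$ and $\sigma(v)=\log^b(e+|v|)$, with $a>0$, the ULDP holds if and only if $b<a\theta$.
4. For globally Lipschitz $f$ and $\sigma$ with $|\sigma|$ eventually monotone, the ULDP holds if and only if $\sigma$ is bounded.

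Item 2 settles the example of [1, §5] for all $m>1$ and all $\nu$. For the Allen–Cahn equation with white noise the threshold is $\sqrt{|v|/\log|v|}$, so the ULDP fails for $\sigma(v)=v$.

For general drifts with $e+\gamma(R)\asymp\Lambda(2R)$, Theorem 2 shows that the power $\theta$ in (B) is optimal. The necessary and sufficient conditions then differ by a factor $\log^{5/2}\Lambda$, and I do not close that gap.

## 2. Preliminaries

Constants $C,c$ depend only on $T$ and the constants in the hypotheses, never on $x$. We drop the indices $i,n$ when treating one component.

### 2.1 Kernels and noise

We use the Gaussian bound of Aronson [9], and the standard estimates $\|\nabla S(t)\phi\|\le Ct^{-1/2}\|\phi\|$ and $\|\partial_tS(t)\phi\|\le Ct^{-1}\|\phi\|$ [10, §3.1]. For $0<t\le t'\le T+1$, these and the maximum principle give
$$
0\le p_t(\xi,\zeta)\le Ct^{-d/2}e^{-c|\xi-\zeta|^2/t},\qquad\int p_t(\xi,\zeta)\,d\zeta\le1, \tag{6}
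$$
$$
\|p_{t'}(\xi',\cdot)-p_t(\xi,\cdot)\|_{L^1}\le C\Big(\frac{|\xi-\xi'|}{\sqrt t}+\frac{t'-t}t\Big). \tag{7}
$$

To check (H3), put $\psi=p_t(\xi,\cdot)\phi$. By (6),
$$\|\psi\|_{L^1}^2\le S(t)[\phi^2](\xi),\qquad |\psi|_H^2\le Ct^{-d/2}S(t)[\phi^2](\xi).$$
This covers white noise. For Riesz noise, use $2|\phi(\zeta)\phi(\zeta')|\le\phi(\zeta)^2+\phi(\zeta')^2$ and $\int p_t(\xi,\zeta')|\zeta-\zeta'|^{-2\eta}d\zeta'\le Ct^{-\eta}$.

In [1], $Qe_j=\lambda_je_j$ for an orthonormal basis $(e_j)$, with $\sum\lambda_j^\rho\|e_j\|^2<\infty$ for some $\rho\in[2,\infty)$, or with $\rho=\infty$ and $\sup\lambda_j<\infty$. Hölder's inequality gives
$$|Q\psi|_H^2\le C\|\psi\|_{L^1}^{4/\rho}|\psi|_H^{2-4/\rho}.$$
So (H3) holds for every $\eta\in(0,1)$ with $\eta\ge\frac d2(1-\frac2\rho)$. The parameter $\beta$ of [1] satisfies $\beta(\rho-2)/\rho<1$ and $\sum\alpha_k^{-\beta}<\infty$, where the $\alpha_k$ are the Dirichlet eigenvalues of $-\operatorname{div}(a\nabla)$. Weyl's law forces $\beta>d/2$. Hence (3) implies $\nu<(m-1)\theta$ for an admissible $\eta$.

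For bounded predictable $\phi$, define
$$
Z_\phi(t,\xi)=\int_0^t\big(Q[p_{t-s}(\xi,\cdot)\phi(s)],dW(s)\big)_H .
$$
Define $Y_{\phi,u}$ in the same way, with $u(s)\,ds$ in place of $dW(s)$. For matrix-valued $\phi$, the $i$th component is the corresponding sum over $n$. Put
$$
J_0(t)=\int_0^t(t-s)^{2\theta-1}\|\phi(s)\|^2ds,\qquad J_1(t)=\int_0^t(t-s)^{\theta-1}\|\phi(s)\|^2ds .
$$
By (H3), the integrand of $Z_\phi(t,\xi)$ has squared $L^2(0,T;H)$ norm at most $CJ_0(t)$.

Let $t\le t'$ and $\ell=t'-t+|\xi-\xi'|^2$. The integrand of $Z_\phi(t',\xi')-Z_\phi(t,\xi)$ has squared norm at most
$$
C\ell^\theta\big(J_1(t)+J_1(t')\big). \tag{8}
$$
Indeed, for $s<t$, factor $p_{(t-s)/2}$ out of both kernels by the semigroup property. Minkowski's inequality, (7) and (H3) bound the squared $H$ norm by $C\min(1,\ell/(t-s))(t-s)^{-\eta}\|\phi(s)\|^2$. For $t<s<t'$, use (H3) and $t'-s\le\ell$.

The Burkholder, Hölder and Kolmogorov inequalities now show that $Z_\phi$ and $Y_{\phi,u}$ are continuous and that, for large $q$ and $u\in\mathscr A_N$,
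$$
\mathbb E\|Z_\phi\|_t^q+\mathbb E\|Y_{\phi,u}\|_t^q\le C_{q,N}\int_0^t\mathbb E\|\phi(s)\|^q\,ds. \tag{9}
$$

### 2.2 Deterministic comparison

Write $S*F(t)=\int_0^tS(t-s)F(s)\,ds$.

**Lemma 4.** Let $D=S(\cdot)x+S*F$, with $F$ bounded and measurable. Let $y\ge0$ be a $C^1$ function of time with $y(0)\ge\|x\|$, and put $w_i=(|D_i|-y)^+$. Suppose that, for each $i$,
$$\operatorname{sgn}(D_i)F_i\le y'+L\max_jw_j\quad\text{on }\{w_i>0\}.$$
Then $\|D(t)\|\le y(t)$ for all $t$.

*Proof.* Write $\mathcal A_i=\operatorname{div}(a^i\nabla)+\tilde b^i\cdot\nabla$, with $\tilde b^i$ bounded. Then $D_i$ is the $L^2(0,T;H^1_0)$ weak solution of $\partial_tD_i=\mathcal A_iD_i+F_i$. Testing with $\operatorname{sgn}(D_i)w_i$ gives
$$
\frac12\frac d{dt}|w_i|_H^2=\int\Big[-a^i\nabla w_i\cdot\nabla w_i+w_i\tilde b^i\cdot\nabla w_i+w_i\big(\operatorname{sgn}(D_i)F_i-y'\big)\Big]\le C\sum_j|w_j|_H^2 .
$$
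Since $w(0)=0$, Grönwall's inequality gives $w=0$. ∎

For a bounded measurable potential $V\ge0$, let $U=\mathcal R_Vz$ be the unique continuous solution of
$$U=z-S*(VU).$$
For systems this is understood componentwise. The map $\mathcal R_V$ is linear and nonanticipating.

**Lemma 5.** If $0\le V'\le V$, then $\|\mathcal R_Vz\|_t\le2\|\mathcal R_{V'}z\|_t$. In particular, $\|\mathcal R_Vz\|_t\le2\|z\|_t$.

*Proof.* Let $U'=\mathcal R_{V'}z$ and $D=\mathcal R_Vz-U'$. Then $D=S*(-VD-(V-V')U')$. Apply Lemma 4 on $[0,t]$ with the constant $y=\|U'\|_t$. ∎

For $x\in E$ and $z\in E_T$, the equation
$$X=S(\cdot)x+S*f(X)+z \tag{10}$$
has a solution in $E_T$ [1, Theorem 6.1]. (Alternatively, truncate $f$, apply Schauder's theorem, and remove the truncation with Lemma 4.) The case $V=0$ of the next lemma is the Lipschitz estimate of [1, Theorem 6.2]. The refinement retains the damping supplied by $g$.

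**Lemma 6.** Let $X$ and $\bar X$ solve (10) with data $(x,z)$ and $(\bar x,\bar z)$. Suppose that $0\le V_i(s,\xi)\le\gamma_i(s,\xi,X_i(s,\xi))$, and let $U=\mathcal R_V(z-\bar z)$. If $V=0$ or $\|U\|_t\le1$, then
$$
\|X-\bar X\|_t\le C_0\big(\|x-\bar x\|+\|U\|_t\big),\qquad C_0=3e^{2LT}.
$$

*Proof.* The function $D=X-\bar X-U$ equals $S(\cdot)(x-\bar x)+S*F$, where $F=f(X)-f(\bar X)+VU$. Put $\delta=\|U\|_t$ and $y(s)=(\|x-\bar x\|+2\delta)e^{2Ls}$.

Where $D_i>y$ we have $\bar X_i<X_i-\delta$. Therefore
$$
g_i(X_i)-g_i(\bar X_i)\le g_i(X_i)-g_i(X_i-\delta)\le-V_i\delta\le-V_iU_i .
$$
At such points, $F_i\le L(\delta+y+\max_jw_j)\le y'+L\max_jw_j$. The case $D_i<-y$ is symmetric. Lemma 4 gives $\|D(s)\|\le y(s)$ for $s\le t$, which proves the claim. ∎

By Lemma 6 with $V=0$ and by (9), Picard iteration gives a unique solution $X^{\varepsilon,u}_x$ when $\sigma$ is bounded and Lipschitz. For general $\sigma$, truncation gives a unique maximal solution. Its lifetime is $T_*=\lim_kT_k$, where $T_k$ is the first time its norm reaches $k$. To allow time shifts, we extend the coefficients past $T$ by freezing them at time $T$.

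Under (2) we have the familiar bound (compare [1, Appendix C])
$$
\|X^0_x(t)\|\le Ct^{-1/(m-1)}\qquad(x\in E,\ 0<t\le T). \tag{11}
$$
To see this, let $y(t)=K+K(t+t_0)^{-1/(m-1)}$. For $K$ large, independently of $t_0$, we have $y>c_0$ and
$$-\mu y^m+\sup|h(\cdot,\cdot,0)|+Ly\le-\tfrac\mu2y^m\le y'.$$
Choose $t_0>0$ so small that $y(0)\ge\|x\|$, and apply Lemma 4.

## 3. Two maximal inequalities

In this section $\phi$ is scalar, bounded and predictable. No constant depends on its a priori bound.

**Lemma 7.** Let $I\subset[0,T]$ be an interval of length at most $\tau$. Suppose that $J_0+\tau^\theta J_1\le B^2$ on $I$, with $B$ deterministic. Then, for $y\ge0$,
$$
\mathbb P\Big(\sup_{t\in I}\|Z_\phi(t)\|>CB\big(\sqrt{\log(e+1/\tau)}+y\big)\Big)\le Ce^{-y^2}.
$$

*Proof.* Cover $I\times\mathcal O$ by at most $C(1+\tau^{-d/2})$ cells of spatial diameter at most $\sqrt\tau$. By the exponential martingale inequality, the values of $Z_\phi/B$ on each cell are uniformly sub-Gaussian. By (8), its increments are sub-Gaussian for the metric $(\ell/\tau)^{\theta/2}$. The entropy integral of a cell in this metric is bounded independently of $\tau$.

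Dudley's tail bound [11, §8.1] therefore gives $\mathbb P(\sup_{\rm cell}|Z_\phi|>CB(1+y))\le Ce^{-y^2}$. A union bound over the cells finishes the proof. ∎

### 3.1 The critical time singularity

**Proposition 8.**

(a) If $\|\phi(s)\|\le s^{-\theta}/\sqrt{\log(e+1/s)}$, then $\mathbb E\|Z_\phi\|_T\le C$.

(b) If $\|\phi(s)\|\le s^{-\theta}$, then $\|Y_{\phi,u}\|_t^2\le C\int_0^t|u|_H^2\,ds$.

*Proof.* Since $0<2\theta<1$, scaling gives
$$
\int_0^t(t-s)^{2\theta-1}s^{-2\theta}ds=C,\qquad\int_0^t(t-s)^{\theta-1}s^{-2\theta}ds=C't^{-\theta}.
$$
Part (b) follows from the first identity and the Cauchy–Schwarz inequality.

For (a), put $\tau_k=2^{-k}T$ and $l_k=\log(e+1/\tau_k)$, so that $l_k\ge c(k+1)$. Lemma 7 applies on $I_k=[\tau_k/2,\tau_k]$ with $\tau=\tau_k$ and $B^2=C/l_k$. Replacing $y$ by $y\sqrt{l_k}$, we get
$$
\mathbb P\Big(\sup_{t\in I_k}\|Z_\phi(t)\|>C(1+y)\Big)\le Ce^{-c(k+1)y^2}.
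$$
Sum over $k\ge0$ and integrate over $y\ge1$. ∎

### 3.2 An arbitrary adapted potential

**Proposition 9.** Let $V\ge0$ be bounded and predictable, and suppose that $|\phi|\le\Psi(V)$ pointwise. Then, with $C$ independent of $V$:

(a) $\mathbb E\|\mathcal R_VZ_\phi\|_T\le C$;

(b) pathwise, $\|\mathcal R_VY_{\phi,u}\|_t^2\le C\int_0^t|u|_H^2\,ds$.

The Green function of $\partial_t-\mathcal A+V$ anticipates the noise, so it cannot be placed inside an Itô integral. Instead we smooth the noise on each level set of $V$ and use an energy estimate.

*Proof.* We first prove a bound for a single level. If $\lambda\ge e$, $\Gamma$ is a predictable space-time set, and $|\phi|\le\mathbf 1_\Gamma$, then
$$
\mathbb E\|\mathcal R_{\lambda\mathbf 1_\Gamma}Z_\phi\|_T\le C\lambda^{-\theta}\log^{3/2}\lambda. \tag{12}
$$
Put $\tau=1/\lambda$ and $Z=Z_\phi$.

*Step 1: constant damping.* Let
$$Z^\lambda(t)=\mathcal R_\lambda Z(t)=\int_0^te^{-\lambda(t-s)}S(t-s)\phi(s)\,Q\,dW(s).$$
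With $t_j=j\tau$ and $\phi_j(s)=e^{\lambda(s-t_j)}\phi(s)\mathbf 1_{(t_j,t_{j+1}]}(s)$, we have
$$Z^\lambda(t)=\sum_{t_j<t}e^{-\lambda(t-t_j)}Z_{\phi_j}(t).$$
Hence $\|Z^\lambda\|_T\le C\max_j\|Z_{\phi_j}\|_T$. Since $S$ is a contraction, $\|Z_{\phi_j}\|_T$ is attained on $[t_j,t_{j+1}\wedge T]$. On that interval Lemma 7 applies with $B=C\tau^\theta$. There are at most $\lambda T+1$ indices $j$, so
$$
\mathbb E\|Z^\lambda\|_T\le C\lambda^{-\theta}\sqrt{\log\lambda}. \tag{13}
$$

*Step 2: the rough part.* We have $Z=Z^\lambda+\lambda S*Z^\lambda$. By (7), the operator $S(s)-S(s+\tau)$ has norm at most $C\min(1,\tau/s)$. Thus
$$\|Z-S(\tau)Z\|_T\le\Big(2+C\lambda\int_0^T\min(1,\tau/s)\,ds\Big)\|Z^\lambda\|_T\le C(\log\lambda)\|Z^\lambda\|_T .$$
By Lemma 5 and (13), $\mathcal R_{\lambda\mathbf 1_\Gamma}(Z-S(\tau)Z)$ satisfies the bound in (12). It remains to estimate $U=\mathcal R_{\lambda\mathbf 1_\Gamma}S(\tau)Z$.

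*Step 3: the smooth part in $L^q$.* Let $(e_j)$ be an orthonormal basis of $H$, with associated Brownian motions $B_j=(W,e_j)_H$. Then
$$
dU=(\mathcal AU-\lambda\mathbf 1_\Gamma U)\,dt+\sum_j\psi_j\,dB_j,\qquad\psi_j=S(\tau)[\phi Qe_j],\qquad U(0)=0 .
$$
By (H3),
$$\sum_j\psi_j^2\le C\lambda^{1-2\theta}\chi,\qquad\text{where }\chi(t)=S(\tau)[\mathbf 1_\Gamma(t,\cdot)]\le1 .$$
The noise is therefore Hilbert–Schmidt, and $U$ is the variational solution in $H_0^1\subset H\subset H^{-1}$.

Let $q$ be the least even integer with $q\ge d+3+\log\lambda$, and put $w=U^{q/2}$. Itô's formula holds for $\int\Theta(U)$ when $\Theta\in C^2$, $\Theta(0)=\Theta'(0)=0$ and $\Theta''$ is bounded [12]. It extends to $\Theta(U)=U^q$ by stopping, because $U$ is continuous and $\|U\|_T$ has all moments by Lemma 5 and (9).

We have $q(q-1)U^{q-2}|\nabla U|^2\ge2|\nabla w|^2$ and $qU^{q-1}\nabla U=2w\nabla w$. Ellipticity and Young's inequality then give, with $c,C$ independent of $q$ and $\lambda$,
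$$
\frac d{dt}\mathbb E\int w^2\le\mathbb E\int\Big[Cw^2-c|\nabla w|^2-\lambda\mathbf 1_\Gamma w^2+Cq^2\lambda^{1-2\theta}\chi U^{q-2}\Big]. \tag{14}
$$

The gradient term transfers the damping from $\mathbf 1_\Gamma$ to $\chi$, through an inequality of Fefferman–Phong type [13]. Extend $w$ by zero outside $\mathcal O$. By (6) and the bound $\|w(\cdot+z)-w\|_{L^2}\le|z|\,\|\nabla w\|_{L^2}$,
$$
\begin{aligned}
\int\chi w^2&\le2\iint p_\tau(\xi,\zeta)\Big[\mathbf 1_\Gamma(t,\zeta)w(\zeta)^2+(w(\xi)-w(\zeta))^2\Big]d\zeta\,d\xi\\
&\le C\int\mathbf 1_\Gamma w^2+\frac C\lambda\int|\nabla w|^2 .
\end{aligned}
$$
So the right side of (14) is at most
$$
C\,\mathbb E\int w^2+\lambda\,\mathbb E\int\chi\big(Cq^2\lambda^{-2\theta}U^{q-2}-cU^q\big)\le C\,\mathbb E\int w^2+\lambda(Cq\lambda^{-\theta})^q .
$$
The last inequality holds because the bracket is nonpositive unless $|U|\le Cq\lambda^{-\theta}$. Grönwall's inequality and $\lambda^{1/q}\le e$ yield
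$$
\mathbb E\|U\|_{L^q((0,T)\times\mathcal O)}\le Cq\lambda^{-\theta}\le C\lambda^{-\theta}\log\lambda. \tag{15}
$$

*Step 4: from $L^q$ to $L^\infty$.* Adding and subtracting $\lambda U$ in the equation gives
$$
U(t)=S(\tau)Z^\lambda(t)+\lambda\int_0^te^{-\lambda(t-s)}S(t-s)[\mathbf 1_{\Gamma^c}U(s)]\,ds .
$$
By (6), $\|S(s)\|_{L^q\to L^\infty}\le Cs^{-d/(2q)}$. Since $d/(2(q-1))\le\frac12$, Hölder's inequality in time bounds the last term by $C\lambda^{(d+2)/(2q)}\|U\|_{L^q((0,T)\times\mathcal O)}$. The power of $\lambda$ is bounded, by the choice of $q$. Now (13) and (15) give $\mathbb E\|U\|_T\le C\lambda^{-\theta}\log\lambda$. This proves (12).

*Proof of (a).* Let $\Gamma_0=\{V<e\}$, and let $\Gamma_k=\{e^k\le V<e^{k+1}\}$ for $k\ge1$. Decompose $\phi$ as the finite sum $\sum_k\phi\mathbf 1_{\Gamma_k}$. The term $k=0$ contributes at most $C$, by Lemma 5 and (9). For $k\ge1$ we have
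$$V\ge e^k\mathbf 1_{\Gamma_k},\qquad |\phi|\mathbf 1_{\Gamma_k}\le Ce^{k\theta}k^{-3}\mathbf 1_{\Gamma_k}.$$
Lemma 5 and (12) give
$$\mathbb E\|\mathcal R_VZ_\phi\|_T\le C+C\sum_{k\ge1}k^{-3/2}\le C .$$

*Proof of (b).* Fix a realization, so that $V$ and $\phi$ are deterministic, and fix $(t,\xi)$. The functional $z\mapsto\mathcal R_Vz(t,\xi)$ is represented by a finite signed measure on $[0,t]\times\bar{\mathcal O}$. By the ordinary and stochastic Fubini theorems, there is a single $\kappa\in L^2(0,t;H)$ such that
$$
\mathcal R_VY_{\phi,u}(t,\xi)=\int_0^t(\kappa,u)_H\,ds,\qquad\mathcal R_VZ_\phi(t,\xi)=\int_0^t(\kappa,dW)_H .
$$
The second variable is centred Gaussian with variance $\int_0^t|\kappa|_H^2\,ds$. This variance is at most $C$, by (a) applied to the deterministic pair $(V,\phi)$. The Cauchy–Schwarz inequality gives (b). ∎

## 4. Proof of Theorem 1

For a path $X$, put $V^X=0$ in case (A), and $V^X_i(t,\xi)=\gamma_i(t,\xi,X_i(t,\xi))$ in case (B).

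**Step 1: estimates near the uncontrolled solution.** Let $X$ be continuous and adapted, and let $T'\le T$ be a stopping time with $\|X-X^0_x\|_{T'}\le M$. We claim that
$$
\mathbb E\|\mathcal R_{V^X}Z_{\sigma(X)}\|_{T'}\le C_M. \tag{16}
$$
We also claim that, if $|\phi_{in}(s,\xi)|\le b(s)\,(|\sigma_{in}|+[\sigma_{in}])(s,\xi,X(s,\xi))$ on $[0,T']$, then pathwise
$$
\|\mathcal R_{V^X}Y_{\phi,u}\|_t^2\le C_M\int_0^tb(s)^2|u(s)|_H^2\,ds\qquad(t\le T'). \tag{17}
$$

To prove these, set the potential and the integrands to zero after $T'$, which makes the potential and $\sigma(X)$ bounded. Absorb $b$ into $u$. In case (B), both claims follow from Proposition 9. In case (A), (11) gives $\|X(s)\|\le C_Ms^{-1/(m-1)}$ for $s\le T'$. Hence
$$
|\sigma_{in}(X(s))|\le\frac{C_Ms^{-\theta}}{\sqrt{\log(e+1/s)}},\qquad[\sigma_{in}](X(s))\le C_Ms^{-\theta},
$$
and Proposition 8 applies.

**Step 2: the deterministic controlled equation.** We show that $\bar X=X^{0,u}_x$ exists on $[0,T]$ and that
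$$
\|X^{0,u}_x-X^0_x\|_T\le C(1+N)\qquad\text{if }\int_0^T|u|_H^2\,dt\le N. \tag{18}
$$

First suppose that $N\le N_0$, a small constant. Before the lifetime of $\bar X$, define $U=\mathcal R_{V^{\bar X}}Y_{\sigma(\bar X),u}$. As long as $\|U\|_t\le1/C_0$, Lemma 6 gives $\|\bar X-X^0_x\|_t\le1$. Then (17), with $M=1$ and $b=1$, gives $\|U\|_t^2\le CN_0$. Choose $N_0$ with $CN_0<C_0^{-2}$. By continuity, $\|U\|_t$ never reaches $1/C_0$. So $\bar X$ does not explode, and it stays within distance $1$ of $X^0_x$.

For general $N$, split $[0,T]$ into at most $1+N/N_0$ intervals $[t_j,t_{j+1}]$, on each of which $\int|u|_H^2\le N_0$. On each interval, $\bar X$ stays within distance $1$ of the uncontrolled solution started from $\bar X(t_j)$ at time $t_j$. By Lemma 6, two consecutive uncontrolled solutions differ by at most $C_0$ on $[t_{j+1},T]$. Summing gives (18).

**Step 3: proof of (4).** Let $u\in\mathscr A_N$, let $X=X^{\varepsilon,u}_x$ be the maximal solution, and let $\bar X=X^{0,u}_x$. Before the lifetime $T_*$, define
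$$
U=\mathcal R_{V^X}\big(\sqrt\varepsilon Z_{\sigma(X)}+Y_{\sigma(X)-\sigma(\bar X),u}\big),\qquad T'=T\wedge\inf\{t<T_*:\|U(t)\|\ge1/C_0\}.
$$
For $t\le T'$ with $t<T_*$, Lemma 6 gives
$$\|X-\bar X\|_t\le C_0\|U\|_t\le1 .$$
Consequently $T'<T_*$. By (18), Step 1 applies with $M=1+C(1+N)$.

Let $\Xi=\|\mathcal R_{V^X}Z_{\sigma(X)}\|_{T'}$, so that $\mathbb E\,\Xi\le C_N$ by (16). On $[0,T']$,
$$|\sigma_{in}(X(s))-\sigma_{in}(\bar X(s))|\le C_0\|U\|_s\,[\sigma_{in}](X(s)).$$
Hence (17) gives
$$
\|U\|_t^2\le2\varepsilon\,\Xi^2+C_N\int_0^t\|U\|_s^2\,|u(s)|_H^2\,ds\qquad(t\le T').
$$
Grönwall's inequality for the measure $|u|_H^2\,ds$ yields $C_0\|U\|_{T'}\le C_N'\sqrt\varepsilon\,\Xi$. On the event $\{C_N'\sqrt\varepsilon\,\Xi<\delta\}$, where $\delta\le1$, we therefore have $T'=T$ and $\|X-\bar X\|_T<\delta$. Markov's inequality proves (4), with explosion included in the exceptional event.

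**Step 4: non-explosion.** Take $u=0$ and $\delta=1$. By Step 3 there is $\varepsilon_0>0$ such that $\mathbb P(T_*\le T)\le\frac12$ for all $\varepsilon\le\varepsilon_0$ and all $x$.

The proof of this bound is unchanged for a bounded random initial value and a random time shift of the coefficients, both measurable at the starting time. Apply it to the solution restarted at $T_k$, conditionally on $\{T_k\le T\}$. This gives
$$\mathbb P(T_*\le T)\le\tfrac12\,\mathbb P(T_k\le T).$$
The events $\{T_k\le T\}$ decrease to $\{T_*\le T\}$. Letting $k\to\infty$ gives $\mathbb P(T_*\le T)=0$.

**Step 5: compact level sets.** Fix $x$, and let $u_k\rightharpoonup u$ in $L^2(0,T;H^r)$. By (18), all the paths $X^{0,u_k}_x$ and $X^{0,u}_x$ take values in one ball, on which $\sigma$ is bounded and Lipschitz. The functions $Y_{\sigma(X^{0,u}_x),\,u_k-u}$ tend to zero pointwise. They are equicontinuous by (8), so they tend to zero uniformly. Lemma 6 with $V=0$ gives
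$$
\|X^{0,u_k}_x-X^{0,u}_x\|_t^2\le o(1)+C'\int_0^t\|X^{0,u_k}_x-X^{0,u}_x\|_s^2\,|u_k(s)|_H^2\,ds,
$$
with $C'$ independent of $k$. By Grönwall's inequality, $X^{0,u_k}_x\to X^{0,u}_x$. Closed balls of $L^2(0,T;H^r)$ are weakly compact, so each $\Phi_x(s)$ is compact.

**Step 6: the ULDP.** For $\varepsilon\le\varepsilon_0$, write $X^\varepsilon_x=\mathcal G^\varepsilon_x(W)$ with $\mathcal G^\varepsilon_x$ measurable. Salins's criterion [2, Theorem 2.13], also stated in [1, §3], says that the ULDP holds if, for all $N,\delta>0$,
$$
\lim_{\varepsilon\to0}\sup_{x\in E}\sup_{u\in\mathscr A_N}\mathbb P\Big(\Big\|\mathcal G^\varepsilon_x\Big(W+\varepsilon^{-1/2}\int_0^\cdot u\,ds\Big)-X^{0,u}_x\Big\|_T>\delta\Big)=0 .
$$
By Girsanov's theorem and pathwise uniqueness, the first term inside the norm is $X^{\varepsilon,u}_x$. The criterion therefore follows from (4). ∎

## 5. Proof of Theorem 2

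We start the equation from a high plateau and test it on many small cells. The use of many weakly correlated cells is familiar from small-ball estimates for SPDEs [14]. Here it is combined with an average of exponential martingales, which needs no upper bound on $\sigma$.

Fix $\varepsilon,\delta>0$. Constants in this section do not depend on $R$.

**Step 1: the initial data.** Fix a closed ball $B\subset\mathcal O$, and fix $\chi\in C_c^\infty(\mathcal O)$ with $0\le\chi\le1$ and $\chi=1$ on $B$. For large $R$, put
$$
x=\tfrac{K+1}2R\chi,\qquad\Lambda=\Lambda(KR),\qquad\tau=c_1/\Lambda,\qquad s_R=\inf_{R\le v\le KR}|\sigma(v)|,
$$
where $c_1\le\min(1,T)$ is a small constant. We let $R\to\infty$ along a sequence realizing (5). In particular $s_R>0$, so $\sigma$ has constant sign on $[R,KR]$.

We have $\|S(t)x-x\|\le t\|\Delta x\|\le CRt$, and $|f|\le CR\Lambda$ on $[-KR,KR]$. For small $c_1$, a continuity argument in the mild equation gives $\|X^0_x-x\|_\tau\le(K-1)R/4$.

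Write $X=X^\varepsilon_x$, and set
$$
T'=\tau\wedge\inf\{t:\|X(t)-X^0_x(t)\|\ge\delta\},\qquad G=\{\|X-X^0_x\|_T<\delta\}.
$$
Take $R\ge4\delta/(K-1)$. Then on $[0,T']$ we have $|X|\le KR$ everywhere, and $X\in[R,KR]$ on $B$. On $G$ we have $T'=\tau$. We must show that $\mathbb P(G)\to0$.

**Step 2: many bounded martingales.** Fix a smooth probability density $\varphi$ supported in the unit ball. Put $\varphi_k(\xi)=\tau^{-d/2}\varphi((\xi-\xi_k)/\sqrt\tau)$, where the points $\xi_k$ lie on a line with spacing $4\sqrt\tau$. If $c_1$ is small, we can arrange that $n=\lceil\sqrt\Lambda\rceil$ of these functions are supported in $B$. For $1\le k\le n$, let
$$M_k(t)=\int_0^{t\wedge T'}\big(Q[\varphi_k\sigma(X)],dW\big)_H .$$
Testing the equation for $X-X^0_x$ against $\varphi_k$ gives
$$
\sqrt\varepsilon\,|M_k(t)|\le\delta\big(1+\tau\|\Delta\varphi_k\|_{L^1}+\tau\Lambda\big)\le C\delta .
$$
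Thus $|M_k|\le a$, where $a=C\delta/\sqrt\varepsilon$ does not depend on $R$.

Let $c_{kl}=d\langle M_k,M_l\rangle/dt$. For $t<T'$ we claim that
$$
c_{kk}\ge c\,s_R^2\tau^{-\eta},\qquad|c_{kl}|\le|k-l|^{-\eta}\sqrt{c_{kk}c_{ll}}\quad(k\ne l). \tag{19}
$$
For white noise, $c_{kk}=\int\varphi_k^2\sigma(X)^2$ and $c_{kl}=0$, which gives (19). For Riesz noise, put $m_k=\int\varphi_k|\sigma(X)|\ge s_R$. Since $\sigma(X)$ has constant sign on $B$,
$$
c_{kk}\ge(2\sqrt\tau)^{-2\eta}m_k^2,\qquad|c_{kl}|\le(2|k-l|\sqrt\tau)^{-2\eta}m_km_l ,
$$
and (19) follows again.

On $G$, therefore, $\langle M_k\rangle_\tau\ge w$ for every $k$, where $w=c\,s_R^2\tau^{2\theta}$. Since $\log n\ge\frac12\log\Lambda$, hypothesis (5) gives
$$w\log n\to\infty. \tag{20}$$

**Step 3: the martingales cannot all stay bounded.** After passing to a subsequence, either $w\to\infty$ or $w$ is bounded. In the first case,
$$\mathbb P(G)\le\frac{\mathbb E\langle M_1\rangle_\tau}{w}\le\frac{a^2}{w}\to0 .$$

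In the second case, enlarge $a$ so that $a^2\ge w$ along the sequence. Let $N_k$ be $M_k$ stopped when its quadratic variation reaches $w$. Put $b=4a/w$ and
$$
\mathcal E_t=\frac1n\sum_{k=1}^n\exp\Big(bN_k(t)-\frac{b^2}2\langle N_k\rangle_t\Big).
$$
This is a bounded martingale with $\mathcal E_0=1$. On $G$,
$$\mathcal E_\tau\le e^{ba-b^2w/2}=e^{-4a^2/w}\le\tfrac12 .$$
By (19) and the Cauchy–Schwarz inequality, the total variation of $\langle N_k,N_l\rangle$ is at most $w\,(1\vee|k-l|)^{-\eta}$. Hence
$$
\langle\mathcal E\rangle_\tau\le\frac{b^2e^{2ba}w}{n^2}\sum_{k,l=1}^n(1\vee|k-l|)^{-\eta}\le Ce^{24a^2/w}n^{-\eta}.
$$
By Chebyshev's inequality,
$$
\mathbb P(G)\le4\,\mathbb E\langle\mathcal E\rangle_\tau\le C\exp\Big(\frac{24a^2}w-\eta\log n\Big).
$$
Since $w$ is bounded, (20) gives both $n\to\infty$ and $1/w=o(\log n)$. So $\mathbb P(G)\to0$. ∎

## 6. Proof of Corollary 3

In items 1 and 2, $\Lambda(2R)\asymp R^{m-1}$, and sufficiency is Theorem 1(A). If the stated growth condition fails, then $|\sigma|$ is unbounded and eventually nondecreasing in $|v|$ at an end where it fails. By symmetry we may take this end to be $+\infty$. Then $\inf_{[R,2R]}|\sigma|=|\sigma(R)|$ for large $R$, and (5) holds with $K=2$.

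In item 3, $\sigma$ is Lipschitz and $e+\gamma(v)\asymp\Lambda(2|v|)\asymp\log^a(e+|v|)$. If $b<a\theta$, condition (B) holds. If $b\ge a\theta$, then (5) holds, because $\sqrt{\log\Lambda(2R)}\to\infty$.

In item 4, take $g=0$. If $\sigma$ is bounded, condition (B) holds. If $\sigma$ is unbounded, then (5) or its counterpart at $-\infty$ holds, because $\Lambda$ is bounded. ∎
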